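\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Cons}{\textnormal{\textsc{Cons}}}
\newcommand{\CC}{\mathrm{CC}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\df}{\mathrm{def}}
\newcommand{\Oh}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}

\title{Approximating Interlacing Committees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A committee interlaces an electorate if many pairs of voters are linked by sequences of jointly approved committee members. The number of such pairs, the \Cons{} objective, is NP-hard to maximize and is not submodular. We show that, given twice as many seats, connecting voters is no harder to approximate than covering them. For every $\beta\ge2$, we use $\beta k$ seats to attain in polynomial time a $((1-e^{-\beta})^2-\eps)$-fraction of the best score possible with $k$ seats, which is optimal unless $\mathrm P=\mathrm{NP}$. Without additional seats, our ratio is $0.186$. These results rest on an algorithm for connected maximum coverage that, for $\beta\ge2$, matches the guarantee $1-e^{-\beta}$ of the unconstrained greedy algorithm up to $\eps$. It also raises the approximation ratio for budgeted connected dominating set from below $0.08$ to $0.432$, and gives the asymptotically optimal ratio $(1+\eps)\ln\Delta+\Oh(1)$ for partial connected dominating set.
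\end{abstract}

\section{Introduction}

An elected body can be far more divided than the population that elects it. \citet{Dong25} study this phenomenon in approval-based multiwinner voting. They call two voters \emph{connected} by a committee if a sequence of voters leads from one to the other in which any two consecutive voters approve a common committee member. Their \Cons{} objective counts the connected pairs, and a high score indicates that the committee does not split the electorate into camps.

To act on such a measure, one has to find committees that score well. \citet{Dong25} show that maximizing \Cons{} is NP-hard in general, and that it is tractable for one-dimensional preferences. The other scores they consider are submodular, so the greedy algorithm approximates them. For \Cons{} they give no approximation algorithm, and greedy selection can fail badly.

\begin{example}
There are $q$ disjoint camps of $x$ voters each, and camp $i$ approves a candidate $c_i$. A candidate $b_i$ is approved by one voter of camp $i$ and by a voter $u_i$. A candidate $b'_i$ is approved by $u_i$ and by a central voter $z$. Finally, each of $2q$ further candidates is approved by one voter of camp~$1$ and by two voters who approve nobody else. Let $k=3q$.

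The candidates $c_i,b_i,b'_i$ connect all camps. For large $x$, however, the greedy algorithm first selects the $c_i$ and then the $2q$ further candidates, because each of them attaches two new voters rather than one. As $x$ grows, it attains only a $1/q$-fraction of the optimum.\hfill$\lhd$
\end{example}

An algorithm for \Cons{} thus faces two tasks. It has to cover many voters, and it has to link the covered groups by candidates who may be of little use on their own. Both tasks are present in the \emph{connected coverage} problem, which asks for a connected set of candidates that covers as many voters as possible. This problem has been studied extensively in network design, notably as \emph{budgeted connected dominating set} \citep{KPS}. The known algorithms pay for the two tasks separately, and end up far below the ratio $1-1/e$ that is achievable for coverage alone.

We show that the losses need not compound. We compare a committee with $\beta k$ seats to the best committee with $k$ seats. Even without a connectivity requirement, the best coverage ratio attainable in polynomial time is $1-e^{-\beta}$. Our main result (Section~\ref{sec:connected}) is that \emph{the same ratio is attainable for connected coverage whenever $\beta\ge2$}, up to an arbitrarily small $\eps$. For $\beta\le2$, we obtain the ratio $(1-e^{-2})\beta/2-\eps$, which exceeds $0.432$ for $\beta=1$. In particular, we get a $0.432$-approximation for budgeted connected dominating set, where the best previous ratio known to us is about $0.079$. We also determine the approximability of partial connected dominating set up to a factor of $1+\eps$.

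In Section~\ref{sec:cons}, we turn to \Cons{}, whose optimal committees may have many components of very different sizes. We prove that the square of the above ratio is attainable. This is a $0.186$-approximation with $k$ seats and a $0.747$-approximation with $2k$ seats, and it is optimal for every $\beta\ge2$. For $1\le\beta<2$, a gap to the hardness bound remains. As an application, we obtain a polynomial-time rule that combines \Cons{} with proportionality, and whose \Cons{} guarantee is within a constant factor of the upper bound of \citet{Dong25}.

\section{Related Work}

Interlacing committees were introduced by \citet{Dong25}. \citet{BM26} refine their objectives by the edge expansion of the induced voter graph, and study the complexity of maximizing it.

\citet{KPS} introduced the budgeted and the partial connected dominating set problems in general graphs. For the former, they obtain the ratio $(1-1/e)/13$ in the conference version of their paper, by way of a solution with $6k$ vertices and ratio $1-1/e$. For the latter, they obtain the ratio $(4+o(1))\ln\Delta$, where $\Delta$ is the maximum degree. \citet{LSZ} improve the first ratio to about $0.053$. \citet{Xu23} and \citet{Wang25} treat submodular functions that are additive on sets at distance at least $h$, with ratios $(1-1/e)/(2h+3)$ and $(1-1/e)/(2h+2)$, respectively. The latter is about $0.105$ for elections ($h=2$) and $0.079$ for domination ($h=3$). Our result is restricted to coverage functions, but its ratio does not depend on $h$. When connectivity and coverage are unrelated, the known guarantees are not constant \citep{DD25,Cer26}. \citet{Ina26} give parameterized approximation schemes for restricted set systems.

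We build on several ideas from this literature. Labeling sets by their greedy gains and then solving a tree problem is due to \citet{KPS}. Running the greedy algorithm on connected sets of bounded size goes back to \citet{Du08}, who treat the case where all vertices must be dominated. We use the moat-growing algorithm of \citet{GW95}, with the optimal pruning of \citet{JMP00}. The search over a Lagrange multiplier and the guessing of anchors come from work on the $k$-MST problem \citep{Garg05,AK06}, and \citet{CGRT03} observed that moat growing does not lose its usual factor of two against a path. Our main additions are a way to credit the connecting candidates for the voters they cover, and a way to meet the budget without losing this credit.

\section{Model}

We first recall the \Cons{} objective, and then define the coverage problem that underlies it. We write $x^+=\max\{x,0\}$.

\subsection{Interlacing Committees}

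An election has a set $V$ of $n$ voters and a set $C$ of candidates. Candidate $c$ is approved by the set $V_c\subseteq V$. A set $X\subseteq C$ \emph{covers} the voters in $\bigcup_{c\in X}V_c$, and their number is the Chamberlin--Courant score $\CC(X)$.

The \emph{overlap graph} has vertex set $C$, and two candidates are adjacent if they share a voter. The \emph{components} of a committee $W\subseteq C$ are those of the subgraph induced by $W$. In these terms,
\[
\Cons(W)=\sum_{X\text{ component of }W}\binom{\CC(X)}2 .
\]
We write $\Cons_k$ for the maximum over all committees with at most $k$ members. Adding candidates never decreases the score, so we allow committees to leave seats empty.

\subsection{Connected Coverage}

A \emph{$d$-local instance} consists of sets $(V_c)_{c\in C}$ and a graph $G$ on $C$ in which any two candidates that share a voter are at distance at most $d$. We denote by $\opt_k$ the maximum of $\CC(X)$ over all connected sets $X$ with $|X|\le k$. An election with its overlap graph is $1$-local. A graph in which each vertex covers its closed neighborhood is $2$-local; this is the setting of connected dominating sets.

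All our guarantees are expressed by the function
\[
\gamma(\beta)=\begin{cases}(1-e^{-2})\,\beta/2&\text{if }0\le\beta\le2,\\ 1-e^{-\beta}&\text{if }\beta\ge2.\end{cases}
\]
It is increasing, concave and $\frac12$-Lipschitz. We will repeatedly use the following standard fact, proved in Appendix~\ref{app:split}.

\begin{lemma}\label{lem:split}
Suppose that the edges of a tree have weights in $(0,a]$ and total weight at least $a$. Then they can be partitioned in polynomial time into subtrees with weights in $[a,3a]$.
\end{lemma}

We call this \emph{splitting at scale $a$}. A tree of weight less than $a$ is left as a single part. In a rooted tree, the \emph{top} of a part is its vertex closest to the root.

\section{Computation of Connected Committees}\label{sec:connected}

In this section, we first record the limits imposed by set cover, and then show that they can be met.

\subsection{Hardness}

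\begin{proposition}\label{prop:hard}
Fix a rational $\beta\ge1$ and $\eps>0$. Unless $\mathrm P=\mathrm{NP}$, no polynomial-time algorithm always finds a committee $W$ with $|W|\le\beta k$ and $\Cons(W)\ge((1-e^{-\beta})^2+\eps)\Cons_k$. The same holds for connected coverage with the ratio $1-e^{-\beta}+\eps$.
\end{proposition}

\begin{proof}
Take a set cover instance with $N$ elements and optimum $k$; we try all values of $k$. Suppose that $u$ elements are still uncovered. Form an election whose candidates are the sets, and whose voters are these elements together with one voter who approves everybody. Every committee is connected, so $\opt_k=u+1$ and $\Cons_k=\binom{u+1}2$.

If $u$ exceeds a suitable constant, either algorithm covers at least $(1-e^{-\beta'})u$ new elements, for some constant $\beta'>\beta$. Repeating this yields a cover of size $(\beta/\beta')k\ln N+\Oh(k)$. But for every $\alpha>0$, approximating set cover within $(1-\alpha)\ln N$ is NP-hard \citep{DS14}.
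\end{proof}

\subsection{An Efficient Algorithm}

\begin{theorem}\label{thm:main}
Fix $d\in\mathbb N$ and $\eps>0$. Given a $d$-local instance and a budget $B\in\mathbb N$, one can compute in polynomial time a connected set $W$ with $|W|\le B$ such that, for every $k\in\mathbb N$,
\[
\CC(W)\ge\bigl(\gamma(B/k)-\eps\bigr)\opt_k .
\]
\end{theorem}

The proof idea is to charge a price $\lambda$ per seat. A greedy algorithm finds groups of candidates that are worth their price, and a prize-collecting tree algorithm connects some of them. A connecting path is credited for the voters it covers, but never beyond its price. If two paths claim the same voters, they are close to each other, so one of them can be cut short, and the cap on the credit makes this harmless. Finally, we adjust $\lambda$ to meet the budget.

To \emph{guess} an object means to try polynomially many possibilities. We output the best feasible set found for any guess, and we analyze only the correct one. Guess $k$, and let $O$ be a spanning tree of a set that covers $\omega=\opt_k$ voters. As $\gamma$ is increasing, we may assume that $O$ has exactly $k$ vertices. Put
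\[
\bar\beta=\max\{2,\ln(1/\eps)\},\qquad \beta=\min\{B/k,\bar\beta\}-\eps .
\]
Then $\gamma(\min\{B/k,\bar\beta\})\ge\gamma(B/k)-\eps$. After rescaling $\eps$, it therefore suffices to assume $\beta>0$ and to cover $(\gamma(\beta)-\eps/2)\omega$ voters with at most $(\beta+\eps)k$ candidates.

Let $\eta>0$ be a constant that is sufficiently small in terms of $\eps$ and $d$. Constants hidden in $\Oh(\cdot)$ may depend on $\eps$ and $d$, but not on $\eta$. Let $I=\lceil3\eta^{-3}\rceil$, $s_1=\lceil1/\eta\rceil$, and $s_{i+1}=s_1s_i$ for $i<I$. We guess an index $i<I$ and set
\[
s=s_i,\qquad r=s_{i+1},\qquad \ell=3s+1+d,\qquad \tau=20\ell,\qquad D=10\eta^2k .
\]

We may assume that $k$ exceeds any given function of these constants, because bounded $k$ is handled by exhaustive search over sets of size at most $\min\{B,k\}$. This is exact if $B\ge k$. If $B<k$, consider a random window of $B$ consecutive vertices on a closed Euler tour of $O$. It is connected, and it covers at least $B\omega/(2k)\ge\gamma(B/k)\omega$ voters in expectation.

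\subsubsection{From Coverage to Trees}

A \emph{block} is a nonempty connected set $X\subseteq C$, and its \emph{size} is $\|X\|=|X|+d$. Two blocks \emph{touch} if their distance is at most $d$. Blocks that do not touch share no voter. A \emph{family} $R$ is a multiset of blocks. Its size $\|R\|$ is the sum of their sizes, $\CC(R)$ refers to their union, and its components are taken with respect to touching.

We guess a set $Z$ of at most $\eta^{-2}+2$ blocks with at most $3s+1$ candidates each, called \emph{anchors}, and a root $\rho\in Z$. We require that $Z$ is connected under the relation of having distance at most $D$. A block is \emph{admissible} if each of its candidates is within distance $D$ of an anchor. By adding shortest paths, we obtain the following fact.
\begin{equation}\label{eq:complete}
\parbox{0.85\textwidth}{If a family $R\supseteq Z$ of admissible blocks has $q$ components, then its union extends to a connected set of at most $\|R\|+qD$ candidates.}
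\end{equation}

A \emph{link} is an admissible block with at most $3s+1$ candidates, so it has size at most $\ell$.

Next, we run the greedy algorithm on all admissible blocks with at most $3r+1$ candidates. It repeatedly selects a block $h$ that maximizes the \emph{density}
\[
\delta(h)=\frac{a(h)}{\|h\|+6\tau},
\]
where $a(h)$ is the number of voters covered by $h$ and by no earlier selection. It stops when no new voter can be covered. The selected blocks are called \emph{hubs}. Their densities are nonincreasing in the order of selection.

We now define a multigraph $\cG$. Its vertices are the links and, as separate vertices, the hubs. An edge between $X$ and $Y$ is a sequence $(L_1,w_1),\dots,(L_j,w_j)$ of links and nonnegative integers, with $0\le j\le s_1$. We require that consecutive members of $X,L_1,\dots,L_j,Y$ touch, and that
\begin{equation}\label{eq:hall}
\sum_{t\in J}w_t\le\CC\Bigl(\bigcup_{t\in J}L_t\Bigr)\qquad\text{for all }J\subseteq\{1,\dots,j\}.
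\end{equation}
Different occurrences of a link in edges are treated as different objects. We keep only the component of $\rho$, and discard the guess if it misses an anchor. The graph $\cG$ has polynomial size.

For a price $\lambda\ge0$, a hub has \emph{surplus} $\sigma(h)=a(h)-\lambda\|h\|$. A link $L_t$ in an edge has \emph{deficit} $\df(L_t)=(\lambda\|L_t\|-w_t)^+$. For a subgraph $H$ of $\cG$ with $|H|$ vertices, let
\[
U(H)=\sum_{\text{hubs }h\in H}\sigma(h)-\sum_{\text{edges }f\in H}\ \sum_{L\in f}\df(L),
\qquad
\val(H)=U(H)-\lambda\tau|H| .
\]
To search for trees of high value, give each hub the prize $\pi(h)=\sigma(h)^+$ and each link the prize $0$. Give each edge the cost
\[
c(f)=\lambda\tau+\sum_{L\in f}\df(L)+\sum_{\text{hubs }h\text{ that are ends of }f}(-\sigma(h))^+ .
\]
Then every tree $T$ that contains $\rho$ satisfies $\val(T)\ge\pi(T)-c(T)-\lambda\tau$.

\subsubsection{Finding Good Trees}

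Let $\xi(\lambda)$ be the least number such that $Z$ is connected under the relation of being joined by a path of cost at most $\xi(\lambda)$. Define
\[
\theta(\lambda)=\max\bigl\{\pi(T^*)-c(K^*)-2c(T^*\setminus K^*)\bigr\}-\xi(\lambda).
\]
The maximum is over all trees $T^*\supseteq Z$ in $\cG$ and all paths $K^*\subseteq T^*$ from $\rho$ to an anchor, and $T^*\setminus K^*$ denotes the edges outside the path. We call a tree $T\supseteq Z$ \emph{$\lambda$-good} if $\pi(T)-c(T)\ge\theta(\lambda)$. Moat growing finds such trees; the factor $2$ in the definition is its usual loss. The next lemma shows that we can afford this loss.

\begin{lemma}\label{lem:witness}
There are guesses $i$, $Z$ and $\rho$ such that, for all $\lambda\ge0$,
\[
\theta(\lambda)\ge\gamma(\beta)\omega-\lambda\beta k-\Oh(\eta)(\omega+\lambda k).
\]
\end{lemma}

\begin{proof}
Assign each voter covered by $O$ to one edge of $O$ with an end that she approves. For a set $X$ of edges, let $w(X)$ be the number of voters assigned to it and $\nu(X)$ its number of edges. Define
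\[
\Phi(X)=\max_{0\le b\le\bar\beta}\bigl[(1-e^{-b})w(X)-b\lambda\nu(X)\bigr].
\]
Then $0\le\Phi(X)\le w(X)$, and $\Phi$ is subadditive on disjoint sets.

\textbf{The scale.} By repeated splitting, we obtain partitions $\cP_I,\dots,\cP_1$ of the edges of $O$ into subtrees. Each refines the previous one, and the parts of $\cP_j$ have between $s_j$ and $3s_j$ edges. Let $\phi_j(\lambda)=\sum_{X\in\cP_j}\Phi(X)$. The differences $\phi_j-\phi_{j+1}$ are nonnegative and $\Oh(k)$-Lipschitz in $\lambda$, and their sum is at most $\omega$.

By averaging, some difference is at most $\eta\omega$ at all points $\lambda=t\eta\omega/k$ with $t=0,\dots,\lceil\eta^{-2}\rceil$. For $\lambda\ge\omega/(\eta k)$, every difference is at most $\omega\le\eta\lambda k$. Hence there is an index $i$ with
\begin{equation}\label{eq:scale}
\phi_i(\lambda)-\phi_{i+1}(\lambda)\le\Oh(\eta)(\omega+\lambda k)\qquad\text{for all }\lambda\ge0 .
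\end{equation}
We call the members of $\cP_i$ \emph{parts} and those of $\cP_{i+1}$ \emph{pieces}, and identify subtrees with their vertex sets when convenient. Let $\cT$ be a tree on the parts in which adjacent parts share a candidate.

\textbf{The subtree.} We claim that there are a subtree $\cT'$ of $\cT$, a path $K$ in $\cT'$, and numbers $b_L\in[1,\bar\beta]$ for $L\in\cT'$, with $b_L\ge2$ for $L\notin K$, such that
\begin{equation}\label{eq:arc}
\sum_{L\in\cT'}b_L\nu(L)\le\beta k+12s
\qquad\text{and}\qquad
\sum_{L\in\cT'}(1-e^{-b_L})w(L)\ge\gamma(\beta)\omega .
\end{equation}
If $\beta\ge2$, take $\cT'=\cT$, $b_L=\beta$, and a single part as $K$.

Otherwise, attach $\cT$ to an artificial root by one edge, and identify each part with the edge to its parent. A closed Euler tour traverses each part twice. Lay out the tour on a circle of length $2(k-1)$, giving each traversal of $L$ the length $\nu(L)$. Choose a uniformly random arc of length $\beta(k-1)$, and let $b_L\in\{0,1,2\}$ count the traversals of $L$ that it meets. Then $\sum_L b_L\nu(L)\le\beta k+6s$ and $\mathbb E[b_L]\ge\beta$. Since $1-e^{-b}\ge(1-e^{-2})b/2$ on $[0,2]$, some arc satisfies the second inequality in \eqref{eq:arc}.

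The traversals met by this arc form a walk. The edges that it uses exactly once form the path between its ends. Let $\cT'$ consist of the parts that the walk visits, and let $K$ be this path without the artificial root (or any single part, if the path is trivial). Only the topmost part of $\cT'$ can have $b_L=0$, in which case we reset $b_L=2$. This proves the claim.

\textbf{The anchors.} Root $\cT'$ at an end $\rho$ of $K$, and split it at scale $t=\lceil\eta^2k/s\rceil$. Let $Z$ consist of the resulting tops and the two ends of $K$. Then $|Z|\le\eta^{-2}+2$. Every part other than $\rho$ has a proper ancestor in $Z$ at most $3t$ steps away. Since $9ts\le D$, the set $Z$ is a valid guess and all parts in $\cT'$ are links. Adjacent parts are joined in $\cG$ by an empty sequence, so $\xi(\lambda)\le3t\lambda\tau=\Oh(\eta\lambda k)$.

\textbf{The hubs.} Fix $\lambda$. For a voter $v$ assigned to $\cT'$, let $\delta(v)$ be the density of the first hub that covers her. Let $A$ be the set of those hubs with density at least $\lambda$ that arise in this way. Then
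\[
\sum_{h\in A}\bigl(\sigma(h)-6\lambda\tau\bigr)=\sum_{h\in A}a(h)\Bigl(1-\frac\lambda{\delta(h)}\Bigr)\ge\sum_{v\text{ assigned to }\cT'}\Bigl(1-\frac{\lambda}{\delta(v)}\Bigr)^+ .
\]
For a piece $P$, let $P'$ be the union of its parts that lie in $\cT'$. If nonempty, $P'$ is an intersection of two subtrees of $O$, and thus a block available to the greedy algorithm. Let $u=\|P'\|+6\tau=\nu(P')+\Oh(s)$.

For every $x>0$, at most $xu$ voters assigned to $P'$ have $\delta(v)\le x$. Indeed, all of them are uncovered when the first hub of density at most $x$ is selected. For $\lambda>0$ and $b\ge0$, the voters assigned to $P'$ therefore satisfy
\[
\sum_v\Bigl(1-\frac\lambda{\delta(v)}\Bigr)^+
=\int_\lambda^\infty\frac\lambda{x^2}\,|\{v:\delta(v)>x\}|\,dx
\ge\int_\lambda^{\lambda e^b}\frac\lambda{x^2}\,(w(P')-xu)\,dx
=(1-e^{-b})w(P')-b\lambda u .
\]
For $\lambda=0$, the resulting inequality is trivial. So these voters contribute at least $\Phi(P')-\Oh(\lambda s)$.

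By subadditivity, $\sum_{L\subseteq P'}\Phi(L)-\Phi(P')\le\sum_{L\subseteq P}\Phi(L)-\Phi(P)$, where $L$ ranges over parts. There are at most $\eta k/s$ pieces, so \eqref{eq:scale} gives
\begin{equation}\label{eq:hubs}
\sum_{h\in A}\bigl(\sigma(h)-6\lambda\tau\bigr)\ge\sum_{L\in\cT'}\Phi(L)-\Oh(\eta)(\omega+\lambda k).
\end{equation}

\textbf{The tree.} For each $h\in A$, choose a part $L_h\in\cT'$ that shares a voter with $h$. Consider the minimal subtree of $\cT'$ that contains $Z$ and all $L_h$. Mark these parts and all its branching parts. Mark at most $\eta k/s$ further parts so that every unmarked stretch has at most $s_1$ parts.

Each stretch, with the numbers $w(L)$, satisfies \eqref{eq:hall} and hence is an edge of $\cG$ between two marked parts. Join adjacent marked parts, and each pair $h,L_h$, by empty sequences. We obtain a tree $T^*$ with at most $3|A|+2|Z|+\eta k/s$ edges, in which $K$ becomes a path $K^*$.

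Let $j_L=1$ for $L\in K$ and $j_L=2$ otherwise. We have $\|L\|=\nu(L)+\Oh(1)$, and there are at most $\eta k$ parts. Hence \eqref{eq:hubs} implies
\[
\pi(T^*)-c(K^*)-2c(T^*\setminus K^*)\ge\sum_{L\in\cT'}\Bigl[\Phi(L)-j_L\bigl(\lambda\nu(L)-w(L)\bigr)^+\Bigr]-\Oh(\eta)(\omega+\lambda k).
\]
Each summand is at least $(1-e^{-b_L})w(L)-b_L\lambda\nu(L)$. If $w(L)\ge\lambda\nu(L)$, this is the definition of $\Phi$. Otherwise, it follows from $\Phi(L)\ge0$ and $b_L\ge j_L\ge1\ge1-e^{-b_L}$. Now \eqref{eq:arc} completes the proof.
\end{proof}

We need a good tree that yields a committee of the right size. The following lemma produces two good trees that lie on different sides of the budget and fit together. We prove it in Appendix~\ref{app:moats}.

\begin{lemma}\label{lem:moats}
Suppose that a polynomial-time procedure labels each tree of $\cG$ as small or large. Then one can find in polynomial time one of the following:
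\begin{enumerate}
\item a small $0$-good tree;
\item a large $n$-good tree;
\item a price $\lambda\ge0$ and two $\lambda$-good trees, one small and one large, whose intersection has at most two components.
\end{enumerate}
\end{lemma}

\subsubsection{From Trees to Committees}

The value of a subgraph $H$ may count a voter many times. We remove this overlap by building a family $R(H)$ as follows. Start with the vertices of $H$, and process the edges of $H$ in a fixed order. As long as the ends of the current edge lie in different components of the family, add a shortest contiguous subsequence of its links that touches two different components.

We call this subsequence a \emph{segment}. Its first and last links are \emph{outer}, and the others are \emph{inner}. By minimality, a segment contains no previously added link, and its inner links touch no previously added block. Each segment merges components, so there are fewer than $|H|$ segments. The family $R(H)$ has no more components than $H$, and it does not depend on $\lambda$.

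We estimate coverage by \emph{crediting} some hubs and links of a family $R$. We ensure that no credited link touches a credited hub, and that two credited links touch only if they belong to the same segment. By \eqref{eq:hall} and the definition of $a(h)$, we then have
\begin{equation}\label{eq:credit}
\CC(R)-\lambda\|R\|\ge\sum_{\text{credited hubs}}\sigma(h)-\sum_{\text{credited links}}\df(L)-\lambda\sum_{\text{other blocks}}\|X\| .
\end{equation}
In $R(H)$, we can credit all hubs and all inner links. At most $3|H|$ links remain, so
\begin{equation}\label{eq:clean}
\CC(R(H))-\lambda\|R(H)\|\ge\val(H).
\end{equation}

Let $B'=(\beta+\eps/2)k$. Call $H$ \emph{small} if $\|R(H)\|\le B'$, and \emph{large} otherwise. We can interpolate between nested subgraphs of different types.

\begin{lemma}\label{lem:interpolate}
Let $H\subseteq H'$ be subgraphs of $\cG$ that contain $Z$, one small and one large. Suppose that $H'$ is connected and that $H$ has at most two components. Then one can compute a family $R\supseteq Z$ of admissible blocks with $\Oh(1/\eta)$ components such that $B'-4\eta k\le\|R\|\le B'$ and
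\[
\CC(R)-\lambda\|R\|\ge\min\{\val(H),\val(H')\}-\Oh(\eta\lambda k).
\]
\end{lemma}

\begin{proof}
We transform $R(H)$ into $R(H')$ in small steps. The two families share the vertices of $H$, and we regard all their other blocks as separate copies.

\textbf{Joints and runs.} Extend the paths formed by the segments of $R(H)$ to a spanning forest of its touching graph. This takes fewer than $2|H|$ further edges. A \emph{joint} is a vertex of $H$, an outer link, or an end of one of these further edges. There are at most $7|H|$ joints. The other links form at most $5|H|$ \emph{runs}, that is, maximal contiguous subsequences of segments that contain no joint. Each run lies between two joints.

\textbf{Chunks.} Take a spanning tree of the touching graph of $R(H')$, rooted at $\rho$. Weight each edge by the size of its lower end, and split the tree at scale $\eta k$. The lower ends of the edges in a part form a \emph{chunk}. The chunks partition $R(H')\setminus\{\rho\}$, and each chunk is connected together with its top.

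Define the \emph{net value} of a block of $R(H')$ to be
\begin{itemize}
\item $\sigma(h)$ for a hub $h\notin H$;
\item $-\df(L)$ for an inner link $L$ from an edge not in $H$;
\item $-\lambda\ell$ for an outer link, or for a link that is a vertex of $H'$;
\item $0$ for every other block.
\end{itemize}
The net values of the chunks sum to at least $U(H')-U(H)-3\lambda\ell|H'|$. Order the chunks by decreasing net value. Then every prefix has net value at least
\begin{equation}\label{eq:prefix}
\min\{0,\;U(H')-U(H)-3\lambda\ell|H'|\}.
\end{equation}

\textbf{The steps.} Starting from $R(H)$, add the chunks in this order, each with an extra copy of its top. After adding a chunk, \emph{trim} the runs one at a time: among the links of the run that touch an added chunk, keep the first and the last, and delete all links in between. Once all runs are trimmed, the chunk is \emph{finished}. When all chunks are finished, the family contains $R(H')$, and we delete the other blocks one at a time.

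Both remaining halves of a trimmed run touch added chunks. So every component either contains an added chunk or contains a whole component of $R(H)$. Thus, after $q$ chunks, there are at most $q+2$ components. After the last chunk, the family is connected, because each component of $R(H)$ contains a vertex of $H$. We order the final deletions so that it stays connected.

Each step changes the size by at most $4\eta k$. Stop at the first step that crosses $B'$, and let $R$ be the family on the small side of this step. If $H$ is small, the chunks added so far have total size at most $B'+4\eta k$. If $H'$ is small, all chunks together have size at most $B'$. In both cases only $\Oh(1/\eta)$ chunks have been added.

\textbf{The value.} Credit the hubs of $H$, and the hubs and inner links of finished chunks. Also credit the remaining links of runs, except those that touch a finished chunk or that were kept as a first or last link in the latest trimming of their run. This leaves at most two uncredited links per run.

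The crediting is valid. The inner links of $R(H')$ touch no hub of $H'$, and the credited links of runs touch neither hubs of $H$ nor finished chunks. In particular, no link of an edge of $H$ is credited in both of its copies.

At most $17|H|$ links of $R(H)$ are present and uncredited. The extra tops and the unfinished chunk have total size $\Oh(\eta k)$. By \eqref{eq:credit}, the quantity $\CC(R)-\lambda\|R\|$ is thus at least $U(H)-17\lambda\ell|H|-\Oh(\eta\lambda k)$ plus the net value of the finished chunks. The claim follows from \eqref{eq:prefix}, $|H|\le|H'|$ and $\tau=20\ell$.
\end{proof}

We are now in a position to prove the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the guesses from Lemma~\ref{lem:witness} and apply Lemma~\ref{lem:moats}. Every $\lambda$-good tree $T$ satisfies
\begin{equation}\label{eq:good}
\val(T)\ge\gamma(\beta)\omega-\lambda\beta k-\Oh(\eta)(\omega+\lambda k).
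\end{equation}

In the first case, $R(T)$ is connected and has size at most $B'$. By \eqref{eq:clean}, it covers at least $(\gamma(\beta)-\Oh(\eta))\omega$ voters.

The second case cannot occur. There, \eqref{eq:clean} and \eqref{eq:good} would give $\CC(R(T))\ge nk(\eps/2-\Oh(\eta))-\Oh(\eta)\omega>n$.

In the third case, we have trees $T$ and $T'$ of different types. Since
\[
\val(T\cup T')+\val(T\cap T')=\val(T)+\val(T'),
\]
the union or the intersection satisfies \eqref{eq:good} as well. Its type differs from that of $T$ or from that of $T'$, so we get a pair to which Lemma~\ref{lem:interpolate} applies. The resulting family satisfies
\[
\CC(R)\ge(\gamma(\beta)-\Oh(\eta))\omega+\lambda k(\eps/2-\Oh(\eta))\ge(\gamma(\beta)-\eps/2)\omega .
\]
By \eqref{eq:complete}, it extends to a connected set of at most $B'+\Oh(\eta k)\le(\beta+\eps)k$ candidates.
\end{proof}

\subsection{Connected Dominating Sets}

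In the budgeted connected dominating set problem, we seek $k$ connected vertices that dominate as many vertices as possible. In the partial version, we seek a smallest connected set that dominates a given number of vertices.

\begin{corollary}
For every $\eps>0$, budgeted connected dominating set has a polynomial-time $\bigl(\frac{1-e^{-2}}2-\eps\bigr)$-approximation. Partial connected dominating set has a polynomial-time $((1+\eps)\ln\Delta+\Oh(1))$-approximation, where the additive constant depends on $\eps$.
\end{corollary}

\begin{proof}
The first statement is Theorem~\ref{thm:main} with $d=2$ and $B=k$.

For the second, guess the optimum $k$ and a vertex $o$ of an optimal solution. Fix a large integer $\beta$, and start with $\{o\}$. In each round, let every vertex within distance $k$ of $o$ cover the undominated vertices in its closed neighborhood, and let the other vertices cover nothing. Apply Theorem~\ref{thm:main} with budget $\beta k$ and error $e^{-\beta}$, and join the output to $o$ by a shortest path.

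A round adds at most $(\beta+1)k$ vertices, and multiplies the shortfall by at most $2e^{-\beta}$. The initial shortfall is at most $k(\Delta+1)$. So after $\lceil\ln(\Delta+1)/(\beta-\ln2)\rceil$ rounds, it is at most $k$. We finish by adding at most $k$ neighbors of the current set, each of which dominates a new vertex. The claim follows because $(\beta+1)/(\beta-\ln2)$ tends to $1$.
\end{proof}

The partial problem contains set cover, so the leading constant of its ratio cannot be below $1$ unless $\mathrm P=\mathrm{NP}$ \citep{DS14}.

\section{Approximating the \textsc{Cons} Objective}\label{sec:cons}

We return to elections, where we may assume that every candidate is approved by some voter. For a single component, \Cons{} is essentially the square of the coverage. We show that having several components causes no further loss.

\begin{theorem}\label{thm:cons}
For every $\eps>0$, there is a constant $b_0$ such that the following holds. Given an election and a budget $B\in\mathbb N$, one can compute in polynomial time a committee $W$ with $|W|\le B$ such that
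\[
\Cons(W)\ge\bigl(\gamma(B/k)^2-\eps\bigr)\Cons_k\qquad\text{for every $k$ with }B\ge\min\{k,b_0\}.
\]
\end{theorem}

By Proposition~\ref{prop:hard}, this ratio is optimal whenever $B/k\ge2$.

\subsection{Several Components}

We first compete with committees that have boundedly many components. Nearby components can be merged cheaply, and distant ones can be handled independently.

\begin{lemma}\label{lem:few}
For all $q\in\mathbb N$ and $\eps>0$, there are a constant $b_1$ and a polynomial-time algorithm with the following property. Given an election and a rational $b\ge0$, it returns a committee $W$ with at most $b$ members and at most $q$ components. If $b\ge\min\{k,b_1\}$, then $\Cons(W)\ge(\gamma(b/k)^2-\eps)\Cons(O)$ for every committee $O$ with at most $k$ members and at most $q$ components.
\end{lemma}

\begin{proof}
If $b<b_1$, use exhaustive search. Otherwise, we may assume that $k\le b/\eps$, since the claim is trivial if not. Let $\bar\beta$ be as before, $\beta=\min\{b/k,\bar\beta\}$, and $t=\eps b/(2q\bar\beta)$.

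As long as two components of $O$ have distance at most $t$, join them by a shortest path. This adds at most $qt$ candidates and does not decrease the score. Let $O_1,\dots,O_p$ be the resulting components, and guess the budgets
\[
B_j=\lfloor(1-\eps)\beta|O_j|\rfloor+\lfloor\eps b/(2q)\rfloor .
\]
They sum to at most $b$, and $B_j\ge(1-\eps)\beta|O_j|$.

By Lemma~\ref{lem:split}, each $O_j$ has a subset of constant size that is within distance $t/4$ of all its members. Guess these subsets, and let $C_j$ be the set of candidates within distance $t/4$ of the $j$th one. Different sets $C_j$ share no voter.

Let $x=\CC(O_j)$. If $x\ge1/\eps$, apply Theorem~\ref{thm:main} to $C_j$ with budget $B_j$. It covers $y\ge(\gamma(\beta)-2\eps)x$ voters, and so $\binom y2\ge(\gamma(\beta)^2-6\eps)\binom x2$. If $x<1/\eps$, then a connected set of at most $x\le B_j$ candidates covers the same voters as $O_j$, and exhaustive search finds a set that is at least as good. Taking the union over $j$ and rescaling $\eps$ proves the lemma.
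\end{proof}

To prove Theorem~\ref{thm:cons}, we apply this lemma to the few valuable components of an optimal committee, and treat the others by local search. The key point is that \Cons{} is convex in the number of voters of a component. If many components of our solution and of the optimum overlapped in a connected pattern, merging them would be an improvement. Hence, at a local optimum, the overlaps form small clusters, and Lemma~\ref{lem:few} applies to each of them. The details are in Appendix~\ref{app:cons}.

\subsection{Combining Objectives}

For $\alpha\in(0,1]$, a committee satisfies \emph{$\alpha$-EJR} if the following holds for every positive integer $t$: whenever at least $tn/(\alpha k)$ voters approve $t$ common candidates, one of them approves $t$ committee members. \citet{Dong25} show that $\alpha$-EJR can be satisfied in polynomial time with at most $\lfloor\alpha k\rfloor$ seats. They also show that a rule satisfying $(1-\alpha)$-EJR can guarantee at most an $\alpha^2$-fraction of $\Cons_k$. Applying Theorem~\ref{thm:cons} with $B=\lceil\alpha k\rceil$ comes within a constant factor of this bound.

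\begin{corollary}
For every $\alpha\in(0,1)$ and all sufficiently large $k$, one can compute in polynomial time a committee of size $k$ that satisfies $(1-\alpha)$-EJR and has \Cons{} score at least $0.186\,\alpha^2\,\Cons_k$.
\end{corollary}

\section{Conclusion}

We have determined how well interlacing committees can be approximated when the number of seats is at least doubled. In this range, the only obstacle is the one already present in set cover. The same algorithm gives constant-factor guarantees without additional seats, and improves the known results for budgeted and partial connected domination.

Our bounds are not tight for $1\le\beta<2$. For $\beta=1$, the best ratio lies between $0.432$ and $1-1/e\approx0.633$ for connected coverage, and between $0.186$ and $0.4$ for \Cons{}. The threshold $2$ comes from moat growing, so progress may require better algorithms for prize-collecting trees. Moreover, the degree of our running time grows very quickly with $1/\eps$, and it would be valuable to have a practical rule with comparable guarantees.

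Finally, our analysis uses that all candidates have the same cost, because this makes the junctions between blocks negligible. Extending it to participatory budgeting, as proposed for the interlacing objectives by \citet{Dong25}, will need a different argument.

\appendix
\section*{Appendix}

The appendix contains the three deferred proofs.

\section{Splitting Trees}\label{app:split}

\begin{proof}[Proof of Lemma~\ref{lem:split}]
Root the tree. While the remaining weight is at least $a$, take a deepest vertex $v$ such that the edges below $v$ weigh at least $a$. A \emph{branch} at $v$ consists of an edge to a child and everything below that child, so it weighs less than $2a$. If some branch weighs at least $a$, remove it. Otherwise, remove a minimal set of branches of total weight at least $a$. The removed subtree has weight in $[a,2a)$. The final remainder weighs less than $a$, and we merge it with the last part.
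\end{proof}

\section{Moat Growing with a Varying Price}\label{app:moats}

\begin{proof}[Proof of Lemma~\ref{lem:moats}]
Fix $\lambda$. We maintain numbers $y_S\ge0$ for vertex sets $S$ of $\cG$, initially $0$, subject to
\[
\sum_{S:\,f\text{ leaves }S}y_S\le c(f)\quad\text{for each edge }f,
\qquad
\sum_{S'\subseteq S}y_{S'}\le\pi(S)/2\quad\text{for each cluster $S$ without an anchor}.
\]
An edge is \emph{tight}, and a set without an anchor is \emph{spent}, if the respective inequality is an equality.

Initially, every vertex is an active cluster. A step raises $y_S$ for all active clusters by a common amount, possibly zero, and ends with one of two events. Either we pick a tight edge between an active cluster and another cluster and merge the two into an active cluster, or we deactivate a spent active cluster. We stop when one cluster remains. Any such sequence of steps is an \emph{execution}.

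Clusters with anchors are always active, so executions exist. They have $\Oh(|\cG|)$ steps, and the picked edges form a spanning tree. \emph{Time} refers to the total amount of raising. The sets with $y_S>0$ at the end are the \emph{moats}; they form a laminar family.

\textbf{All executions yield the same $y$.} In a step of positive length, no tight edge leaves an active cluster, no active cluster is spent, and all inactive clusters are spent. Hence the active clusters are exactly those components of the graph of tight edges that are not spent. They are thus determined by the current $y$, and the claim follows by induction over the steps.

Call a spanning tree $F$ \emph{compatible} if its edges are tight and every moat induces a subtree of $F$. The tree of any execution is compatible. Let $Y=\sum_{S\not\ni\rho}y_S$.

\textbf{Every compatible tree $F$ contains a $\lambda$-good tree.} Starting from $F$, repeatedly delete the vertices of a spent moat or spent singleton that exactly one edge of the current tree leaves. The result is a tree $T\supseteq Z$. The deleted vertices form a disjoint union of spent sets, so $\pi(\cG\setminus T)\le2\sum_{S\cap T=\emptyset}y_S$.

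Consider a moment in the interior of a step. Partition the vertices into the maximal sets among the singletons and the sets $S$ that currently have $y_S>0$. The active clusters are classes of this partition. Every other class is spent, because it lies in a spent cluster and no class exceeds its own bound. Contracting the classes turns $T$ into a tree in which no inactive class is a leaf. Hence, if $j$ active classes meet $T$, their degrees sum to at most $2(j-1)$. One of them contains $\rho$. Since all edges of $T$ are tight, integrating over time gives $c(T)\le2\sum_{S\not\ni\rho,\,S\cap T\ne\emptyset}y_S$. Altogether,
\[
c(T)+\pi(\cG\setminus T)\le2Y .
\]

Now let $T^*$ and $K^*$ be as in the definition of $\theta$, with $K^*$ ending at the anchor $\rho'$. We bound the contribution of the moats without $\rho$ to $2Y$.
\begin{itemize}
\item The moats disjoint from $T^*$ contribute at most $\pi(\cG\setminus T^*)$.
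\item A moat that meets $T^*$ but not $K^*$ is left by an edge of $T^*\setminus K^*$.
\item A moat that meets $K^*$ is left by two edges of $K^*$, or else it contains $\rho'$ and is left by one.
\end{itemize}
Two anchors joined by a path of cost $x$ lie in the same cluster after time $x$. So the moats that contain $\rho'$ but not $\rho$ have total $y$-value at most $\xi(\lambda)$. It follows that
\[
2Y\le\pi(\cG\setminus T^*)+c(K^*)+2c(T^*\setminus K^*)+\xi(\lambda),
\]
and hence $\pi(T)-c(T)\ge\theta(\lambda)$.

A \emph{best} subtree of $F$ is one that contains $Z$ and maximizes $\pi-c$. It can be computed by dynamic programming, and we have just shown that it is $\lambda$-good.

\textbf{Finding the price.} For any $\lambda$, compute an execution and a best subtree $T(\lambda)$ of its tree. If $T(0)$ is small or $T(n)$ is large, we are done. Otherwise, use bisection to maintain prices $\lambda_1<\lambda_2$ with $T(\lambda_1)$ large and $T(\lambda_2)$ small.

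Fix a sequence of events and a subtree. The length of each step is determined by its event. It is a linear combination of costs and prizes whose coefficients have polynomial bit length. Hence the statement that these events form an execution at $\lambda$, and that the subtree is best, is a conjunction of weak linear inequalities of this kind. Costs and prizes are continuous and piecewise linear in $\lambda$, with integer coefficients of polynomial size. So the statement defines a closed set of prices, whose boundary points are rationals of bit length at most some fixed polynomial $p$.

After polynomially many bisections, $[\lambda_1,\lambda_2]$ contains at most one rational of bit length at most $p$. Let $\lambda$ be this rational, found by continued fractions, or let $\lambda=\lambda_1$ if there is none. Then both sequences of events are executions at $\lambda$, and both $T(\lambda_1)$ and $T(\lambda_2)$ are best subtrees at $\lambda$. The two executions yield the same $y$.

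\textbf{Exchanging edges.} Weight each tight edge by the number of moats that contain both of its ends. A spanning tree of tight edges has weight at most $\sum_{\text{moats }S}(|S|-1)$, with equality exactly if it is compatible. The compatible trees are therefore the maximum-weight spanning trees of the graph of tight edges. Any two of these are linked by a sequence of single edge exchanges through maximum-weight spanning trees.

Take such a sequence between the trees of the two executions, and compute a best subtree of each member. Put $T(\lambda_1)$ in front and $T(\lambda_2)$ at the end. All trees in this list are $\lambda$-good, and two consecutive ones, $T$ and $T'$, have different labels. After the removal of at most one edge, which is not in $T$, the tree $T'$ consists of at most two subtrees of the spanning tree that contains $T$. Two subtrees of a tree have a connected or empty intersection. So $T\cap T'$ has at most two components.
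\end{proof}

\section{Local Search for the \textsc{Cons} Objective}\label{app:cons}

\begin{proof}[Proof of Theorem~\ref{thm:cons}]
Guess $k$ and $\Lambda=\Cons_k>0$. If $\min\{B,k\}$ is bounded by a constant, then a suitable choice of $b_0$ ensures $B\ge k$, and exhaustive search applies. So we may assume that $k$ is large.

Define $\bar\beta$ and $\beta>0$ as in Section~\ref{sec:connected}, and let $\hat\beta=\max\{\beta,1\}$. Let $\eta$ be sufficiently small in terms of $\eps$, and let $M=\lceil\eta^{-2}\rceil$. It suffices to attain the score $(\gamma(\beta)^2-\Oh(\eta))\Lambda$ with $(\beta+\Oh(\eta))k$ seats. We always use Lemma~\ref{lem:few} with error $\eta$, and put $\alpha=\gamma(\hat\beta)^2-\eta\ge0.18$.

For a component $X$, we call $|X|$ its \emph{cost}, $\CC(X)$ its \emph{weight}, and $\binom{\CC(X)}2$ its \emph{value}.

\textbf{Heavy and light components.} Fix an optimal committee. Let $\delta_1=\eta^5$ and $\delta_{j+1}=\delta_j^3$. For some $\delta=\delta_j$ with $j\le\lceil1/\eta\rceil$, its components with values in $[\delta^3\Lambda,\delta\Lambda)$ have total value at most $\eta\Lambda$. Guess $\delta$. Components of value at least $\delta\Lambda$ are \emph{heavy}, and those of value below $\delta^3\Lambda$ are \emph{light}. Denote their total costs by $k_H,k_L$ and their total values by $\Lambda_H,\Lambda_L$.

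Select light components in decreasing order of value per cost, as long as their total cost stays at most $\min\{\beta,1\}k_L$. We call them \emph{targets}. Their total cost $k_T$ and total value $\Lambda_T$ satisfy
\[
\hat\beta k_T\le\beta k_L,\qquad \Lambda_T\ge\min\{\beta,1\}\Lambda_L-\delta^3\Lambda .
\]

Guess $k_H$ and $k_T$. Lemma~\ref{lem:few} with $q=\lfloor1/\delta\rfloor$ and budget $\beta k_H+\eta k$ gives a committee $W_H$ of score at least $(\gamma(\beta)^2-\eta)\Lambda_H$. Remove all candidates that share a voter with $W_H$.

\textbf{The search.} On the remaining election, we maintain a committee $W$, initially empty. A \emph{move} does the following:
\begin{enumerate}
\item Delete at most $M^3$ components of $W$.
\item Choose an integer $a\le n+1$, and ignore all candidates that share a voter with a remaining component of weight at least $a$.
\item Apply Lemma~\ref{lem:few} to the other candidates, with some $q\le M^3$ and a budget $\hat\beta j\le\eta k$ for some integer $j\ge0$. Add the output to $W$.
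\end{enumerate}
Let $\mu$ run through $\Lambda,(1-\eta)\Lambda,(1-\eta)^2\Lambda,\dots$, ending with the first value that is at most $\eta\Lambda/k$. For each $\mu$, make moves as long as they increase $\Psi_\mu(W)=\Cons(W)-\mu|W|$. Stop immediately once $|W|\ge\hat\beta k_T/(1-\eta)$ or $\Cons(W)\ge\Lambda$. There are polynomially many moves and polynomially many values of $\Psi_\mu$, so this takes polynomial time.

We claim that if no move is improving and the search has not stopped, then
\begin{equation}\label{eq:local}
\Psi_\mu(W)\ge\alpha\Lambda_T-\mu\hat\beta k_T-\Oh(\eta)\Lambda .
\end{equation}
The empty committee satisfies \eqref{eq:local} for $\mu=\Lambda/(1-\eta)$.

The claim implies the theorem, as follows. If the search stops because of the size of $W$ during the phase $(1-\eta)\mu$, then $\Psi_{(1-\eta)\mu}(W)$ is at least the right-hand side of \eqref{eq:local} for $\mu$. Hence $\Cons(W)\ge\alpha\Lambda_T-\Oh(\eta)\Lambda$. The same bound holds if $\Cons(W)\ge\Lambda$, and also after the last phase, where $\mu k\le\eta\Lambda$. The committee $W_H\cup W$ has at most $(\beta+\Oh(\eta))k$ members. As $\gamma(\hat\beta)^2\min\{\beta,1\}\ge\gamma(\beta)^2$, it has the required score.

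\textbf{Items and clusters.} It remains to prove \eqref{eq:local}. No deletion is improving, so every component of $W$ has value at least $\mu$ times its cost.

A connected set of $\Oh(k)$ candidates splits into $\Oh(1)$ connected sets of at most $k$ candidates. It therefore covers $\Oh(\sqrt\Lambda)$ voters. Hence the targets that share a voter with a given component of $W_H$ or $W$ have total weight $\Oh(\sqrt\Lambda)$, and total value $\Oh(\delta^{3/2})\Lambda$.

Discard all targets that share a voter with $W_H$, or with a component of $W$ of value at least $\delta\Lambda$. At most $2/\delta$ components are involved, so this loses $\Oh(\sqrt\delta)\Lambda\le\Oh(\eta)\Lambda$ in value. Also discard the targets with $\alpha\cdot\text{value}\le\mu\hat\beta\cdot\text{cost}$, which contribute nothing positive to the right-hand side of \eqref{eq:local}.

The \emph{items} are the remaining targets and the components of $W$ of value below $\delta\Lambda$. Each item has weight at least $2$ and cost at most $\text{value}/\mu$. Group the items into \emph{clusters}, the connected components under the relation of sharing a voter. Fix a cluster, and let $m$ be its largest weight. Then $m^2\le4\delta\Lambda$. Since $\mu\ge\eta\Lambda/(2k)$, every budget $\hat\beta j$ with $j\le Mm^2/\mu$ is at most $\eta k$, and thus allowed in a move.

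\textbf{The cluster has total weight at most $Mm$.} Otherwise, it has a connected subfamily with total weight in $(Mm,(M+1)m]$. Each voter belongs to at most two items, so the union of this subfamily is a connected set that covers at least $Mm/2$ voters. Its cost $j$ is at most $Mm^2/\mu$.

Consider the move that deletes nothing and uses $a=m+1$, $q=1$ and budget $\hat\beta j$. No candidate of the subfamily is ignored. So the move adds a connected set that covers $y\ge Mm/7$ voters, each of whom was previously connected to fewer than $m$ others. The score increases by at least $y(y-m)/2\ge M^2m^2/200$. This exceeds $\mu\hat\beta j\le\hat\beta Mm^2$, a contradiction.

\textbf{Comparing within the cluster.} Call an item \emph{major} if its weight is at least $m/M^2$. There are at most $M^3$ major items, and the other items have total value at most $m^2/M$. The major targets have total cost $j\le Mm^2/\mu$.

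Consider the move that deletes the major components of $W$ in this cluster and uses $a=\lceil m/M^2\rceil$, $q=M^3$ and budget $\hat\beta j$. No candidate of a major target is ignored. So the added committee $X$ has a score of at least $\alpha$ times the total value of the major targets.

The components of $X$ with positive value cover at most $2\sqrt{M^3\Cons(X)}$ voters. After the deletion, each of these voters is connected to fewer than $m/M^2$ others. Hence the number of pairs counted by $\Cons(X)$ that are already connected is at most
\[
m\sqrt{\Cons(X)/M}\le\eta\bigl(m^2+\Cons(X)\bigr).
\]
The move is not improving. Taking the items that are not major into account as well, we obtain for this cluster
\[
\sum_{\text{components of }W}(\text{value}-\mu\cdot\text{cost})
\ \ge\ \sum_{\text{targets}}\bigl((1-\eta)\alpha\cdot\text{value}-\mu\hat\beta\cdot\text{cost}\bigr)-2\eta m^2 .
\]
Finally, $m^2$ is at most four times the value of an item in the cluster, and all items together have value at most $2\Lambda$. Summing over the clusters proves \eqref{eq:local}.
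\end{proof}

\end{document}
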